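\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[width=5.7in,height=8.5in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wt}{\widetilde}
\newcommand{\pr}{\mathrm{pr}}

\title{Exact Residual Conditions for Stable Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lift of a tropical system is called stable if its zero set projects onto the
stable intersection, with multiplicities. We give a necessary and sufficient
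condition on the principal coefficients for all the lifts having those
coefficients to be stable. It holds in every dimension and characteristic, for
hypersurfaces and for translates of arbitrary subvarieties of a torus. The
condition is also necessary for a single lift, under a convexity hypothesis that
is sharp for plane curves. We then determine the valued fields over which
tropical hypersurfaces always have a stable lift. For two plane curves, the
residual field must have at least five elements; over $\Q_5$ the statement is
equivalent to the Four Color Theorem. For two hypersurfaces in dimension
$n\geq3$ and a discrete valuation, it must have more than $2^{n+1}$ elements.
For three or more hypersurfaces, it must be infinite.
\end{abstract}

\emph{keywords}: tropical geometry, stable intersection, resultants, valued fields

\section{Introduction}

The stable intersection of tropical varieties \cite{RGST,JY} is computed from
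the tropical data alone, whereas the projection of the intersection of algebraic
lifts varies with the lifts. Let us call a lift \emph{stable} if the two agree,
multiplicities included. Tabera \cite[Theorem 17]{Tab} attached to two tropical
plane curves a finite set of polynomials in the principal coefficients, obtained
from three resultants, and proved that a lift is stable when none of them
vanishes. This leaves three questions. What is the exact condition on the
principal coefficients, in any dimension? Can a lift that violates it still be
stable? And do stable lifts exist when the ground field is not algebraically
closed, so that there may be no generic principal coefficients at all?

Much is known about sufficient conditions. Smirnov \cite{Smi} counted the roots
of given valuation of a nondegenerate square system over a discretely valued
field; see also \cite{DS}. Osserman and Payne \cite{OP} proved that proper
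intersections of initial degenerations lift, with their multiplicities. Generic
translates of arbitrary subvarieties are stable by \cite{OP}, \cite{JY} and
\cite[Section 3.6]{MS}, and more general families are studied in \cite{HR}. For
special lifts, the number of intersection points over a connected component of
the tropical intersection is computed in \cite{OR,He}, and their possible
positions on plane curves are studied in \cite{Mor,LS,Suk}.

We address the three questions in turn. First, all the lifts with given
principal coefficients are stable if and only if no residual system has a zero
set of excessive dimension (Theorem~\ref{exact}). If the stable intersection is
not empty, this condition fails exactly on a hypersurface, whose equation is
read from a single elimination. For polynomial systems the equation is a product
of sparse resultants. The sufficiency is in substance contained in the works
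above; what is added is the necessity and the exact equation. Second, we locate
points at which \emph{every} lift violating the condition differs from the
stable intersection (Theorem~\ref{local}). Hence the condition decides the
stability of each individual lift when, for instance, the tropical varieties
meet in a bounded set. Without some hypothesis this is false, and for plane
curves we find exactly which rational graphs can carry an exception
(Proposition~\ref{sharp}).

Third, we use this converse to classify the valued fields over which any $r$
tropical hypersurfaces in $\R^n$ have a stable lift (Theorem~\ref{fields}). For
two plane curves, the condition is that the residual field have at least five
elements, whatever the degrees are. For $r=2$ and $n\geq3$ there is an exact
threshold depending only on $n$ and on the value group. For $r\geq3$ no finite
residual field is enough. That the residual field can obstruct tropical lifting
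is known in other settings \cite{Car}, but we know of no earlier result of this
kind for stable intersections.

Section~\ref{sec_basic} fixes the notation and lists the results that we quote.
Section~\ref{sec_lift} introduces families and their stable lifts, and
Section~\ref{sec_residual} contains two lemmas over the residual field. The exact
conditions are proved in Section~\ref{sec_exact}, and the exceptional lifts of
plane curves are built in Section~\ref{sec_plane}. Section~\ref{sec_fields}
deals with fields that are not algebraically closed. We close with some remarks
in Section~\ref{sec_remarks}.

\section{Basic Notions and Known Results}\label{sec_basic}

We use the conventions of \cite{Tab}. The field $\K$ is algebraically closed, of
any characteristic, with a nontrivial valuation $v$, value group
$\Q\subseteq\Gamma\subseteq\R$ and residual field $k$. We fix a multiplicative
section $\gamma\mapsto t^\gamma$ of $v$. For $c\in\K^*$, put $T(c)=-v(c)$ and
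let the principal coefficient $Pc(c)\in k^*$ be the residue of $ct^{-v(c)}$.
Both maps are applied to points coordinatewise. A Laurent polynomial
$\wt f=\sum c_ax^a$ has the tropicalization
\[f(q)=T(\wt f)(q)=\max_a\{T(c_a)+\langle a,q\rangle\},\qquad q\in\R^n,\]
whose weighted corner locus is $\cT(f)$. The residual polynomial $\wt f_q$ is
the sum of the terms $Pc(c_a)x^a$ over the indices that attain the maximum at
$q$.

For a closed subscheme $X\subseteq(\K^*)^n$, the residual scheme (or initial
degeneration) $X_q\subseteq(k^*)^n$ is defined by the residual polynomials of
all the elements of its ideal. The same definitions apply over $k$ with the
trivial valuation. A scheme over $k$ has the same residual schemes as its base
change to the algebraic closure $\mathbb L$ of a field of Laurent series over
$k$. Varieties are irreducible. Tropical cycles are balanced weighted rational
polyhedral complexes of pure dimension, and their stable intersection is written
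as a product. It is bilinear, associative and local, and it agrees with the
product of \cite{AR}; see \cite{JY}. The star of a polyhedral set $A$ at $q$ is
the cone of vectors $p$ such that $q+\epsilon p\in A$ for all small
$\epsilon>0$.

We will use the following facts, where $X$ has pure dimension $d$.

\begin{itemize}
\item[(F1)] Each $X_q$ is empty or of pure dimension $d$. The set
$\cT(X)=\{q\mid X_q\neq\emptyset\}$, with its natural weights, is an effective
tropical cycle of dimension $d$ that depends linearly on the cycle of $X$. Its
star at $q$ is $\cT(X_q)$. If $X\neq\emptyset$, its recession fan is the support
of a nonzero effective fan cycle of dimension $d$. See \cite[Chapter 3]{MS} and
\cite{Gub}.

\item[(F2)] There is a finite $\Gamma$-rational polyhedral complex covering
$\R^n$ such that, on the relative interior of each cell, $X_q$ is constant and
invariant under the subtorus parallel to the cell. Moreover,
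$(X_q)_p=X_{q+\epsilon p}$ for small $\epsilon>0$. See \cite[Chapter 2]{MS}.

\item[(F3)] For $q\in\Gamma^n$, the points of $X_q$ are the points $Pc(x)$ with
$x\in X$ and $T(x)=q$. If $X$ is a variety, the points $x$ that give a fixed
point of $X_q$ are Zariski dense in $X$. See \cite{Pay} and
\cite[Section 4]{OP}.

\item[(F4)] Let $\lambda:(\K^*)^n\to(\K^*)^d$ be a monomial map. We also write
$\lambda=(\lambda_1,\dots,\lambda_d)$ for the associated linear map. The degree
$\deg_\lambda X$ of $\lambda$ on the cycle of $X$ equals the degree
$\deg_\lambda\cT(X)$ of the zero-dimensional cycle
$\cT(X)\cdot\prod_j\cT(\max\{0,\lambda_j\})$. For an effective tropical cycle,
this number is positive if $\lambda$ is injective on some maximal cell. This is
the Sturmfels--Tevelev formula \cite{ST}, \cite[Section 13]{Gub}.

\item[(F5)] Let $Y$ also have pure dimension, and let $X\cdot Y$ be the sum of
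the components of $X\cap Y$ of the expected dimension, with their intersection
multiplicities. If $q\in\Gamma^n$ and $X_q$, $Y_q$ meet properly, then
$(X\cdot Y)_q=X_q\cdot Y_q$ as cycles. See \cite[Theorem 1.4 and Section 4.4]{OP}.
\end{itemize}

\section{The Notion of Stable Lift}\label{sec_lift}

It is convenient to see all the lifts of a system as fibers of one scheme. Let
$G$ and $S$ be tori of dimensions $n$ and $N$, over $\K$ or over $k$ according
to the context, and let $0\leq e<n$. A \emph{family} is a closed subscheme
$Z\subseteq G\times S$ of pure dimension $N+e$. We write $\pr$ for the
projection to $S$ and $Z(s)\subseteq G$ for the fiber over $s$. Every component
of $Z(s)$ has dimension at least $e$. Let $[Z(s)]$ be the cycle
$Z\cdot(G\times\{s\})$ formed by those of dimension $e$, and put
\[\Sigma_Z=\cT(Z)\cdot(\R^n\times\{0\}).\]
This is an effective tropical cycle of dimension $e$ in $\R^n$. For $q\in\R^n$
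we abbreviate $Z_{(q,0)}$ to $Z_q$. It is a family over $k$, and the star of
$\Sigma_Z$ at $q$ is $\Sigma_{Z_q}$. By (F4) and associativity, every monomial
map $\lambda:G\to(\K^*)^e$ satisfies
\begin{equation}\label{degree}
\deg_{\lambda\times\mathrm{id}}Z=\deg_\lambda\Sigma_Z .
\end{equation}

\begin{definition}
A \emph{lift} of $\sigma\in(k^*)^N$ is a point $s\in(\K^*)^N$ with $T(s)=0$ and
$Pc(s)=\sigma$. It is \emph{stable} if $\dim Z(s)\leq e$ and
$\cT([Z(s)])=\Sigma_Z$. Its \emph{defect set} $D(s)$ is the union of the support
of $\cT([Z(s)])-\Sigma_Z$ and the tropicalizations of the components of $Z(s)$ of
dimension greater than $e$. Thus $s$ is stable exactly when $D(s)=\emptyset$.
\end{definition}

These are the two cases of interest.

\begin{example}[Polynomial systems]\label{ex_poly}
Let $1\leq r\leq n$ and let
$f_i(q)=\max_{a\in I_i}\{c_{i,a}+\langle a,q\rangle\}$, $1\leq i\leq r$, be
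tropical polynomials with $c_{i,a}\in\Gamma$ and $\#I_i\geq2$. Let $Z$ be
defined by the equations
\[\wt f_i=\sum_{a\in I_i}s_{i,a}t^{-c_{i,a}}x^a=0,\qquad 1\leq i\leq r.\]
In the monomial coordinates $x$ and $s_{i,a}x^a$, the scheme $Z$ is the product
of $G$ and $r$ hyperplanes. Hence it is a variety, with $e=n-r$. For the same
reason, each $Z_q$ is irreducible or empty, and $Z_q(\sigma)$ is the zero set of
the residual system $(\wt f_1)_q,\dots,(\wt f_r)_q$ with principal coefficients
$\sigma$. Also, $\cT(Z)$ is the product of the corner loci of the $r$ equations,
and restricting to $\R^n\times\{0\}$ gives $\Sigma_Z=\cT(f_1)\cdots\cT(f_r)$.
When $s$ is stable we say that the system $\wt f_1,\dots,\wt f_r$ is stable. For
$n=r=2$ this is the conclusion of \cite[Theorem 17]{Tab}. A system containing a
monomial is regarded as stable.
\end{example}

\begin{example}[Translates]\label{ex_trans}
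Let $X_1,\dots,X_r\subseteq G$ be subvarieties whose codimensions add up to
$n-e$. Take $S=G^r$ and
\[Z=\{(x,s)\mid x\in s_1X_1\cap\dots\cap s_rX_r\}.\]
In the coordinates $x$ and $s_i^{-1}x$, this is
$G\times X_1\times\dots\times X_r$. Thus $Z$ is a variety and
$Z_q(\sigma)=\bigcap_i\sigma_i(X_i)_q$. By reduction to the diagonal,
$[Z(s)]=s_1X_1\cdots s_rX_r$ and $\Sigma_Z=\cT(X_1)\cdots\cT(X_r)$.
\end{example}

By (F2), there is a $\Gamma$-rational complex $\mathcal C$ covering $\R^n$ such
that $Z_q$ takes a constant value $Z_\rho$ on the relative interior of each cell
$\rho$, and $Z_\rho$ is invariant under the subtorus of $G$ parallel to $\rho$.
We refine $\mathcal C$ so that no cell contains a line. In
Example~\ref{ex_poly}, any such refinement of the complex of common domains of
linearity of the $f_i$ will do. The star of $\Sigma_Z$ at an interior point of
$\rho$ is invariant under translations along $\rho$, so $\Sigma_Z$ is supported
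on the cells of dimension $e$.

\begin{definition}
Let $P_Z(\sigma)=\{q\in\R^n\mid Z_q(\sigma)\neq\emptyset\}$. The \emph{excess
set} $E_Z(\sigma)$ is the union of the closed cells of $\mathcal C$ of dimension
greater than $e$ whose relative interior lies in $P_Z(\sigma)$.
\end{definition}

The excess set does not depend on $\mathcal C$. For a family over $k$ it is a
closed cone. In the two examples it lies in the set-theoretic intersection of
the $r$ tropical varieties.

\begin{lemma}\label{basic}
Let $Z$ be a family and $\sigma\in(k^*)^N$.
\begin{enumerate}
\item If $s$ is a lift of $\sigma$ and $Y\subseteq Z(s)$ is a subvariety, then
$\cT(Y)\subseteq P_Z(\sigma)$. If $\dim Y>e$, then $\cT(Y)\subseteq E_Z(\sigma)$.
\item Every point of $P_Z(\sigma)\cap\Gamma^n$ lies in $T(Z(s))$ for some lift
$s$ of $\sigma$.
\item The star of $E_Z(\sigma)$ at $q$ is $E_{Z_q}(\sigma)$.
\item $E_Z(\sigma)$ is the closure of $\{q\mid\dim Z_q(\sigma)>e\}$.
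\end{enumerate}
\end{lemma}
\begin{proof}
The inclusion $Y\times\{s\}\subseteq Z$ gives
$Y_q\times\{\sigma\}\subseteq Z_q$. If $\dim Y>e$, a dense subset of $\cT(Y)$
avoids the cells of dimension at most $e$. This proves the first item. The
second is (F3), and the third follows from $(Z_q)_p=Z_{q+\epsilon p}$. For the
fourth, a nonempty fiber $Z_\rho(\sigma)$ has dimension at least $\dim\rho$, by
torus invariance. Conversely, if $\dim Z_q(\sigma)>e$, apply the first item over
$\mathbb L$ to the family $Z_q$ and the lift $s=\sigma$. We obtain
$E_{Z_q}(\sigma)\neq\emptyset$, so $q\in E_Z(\sigma)$.
\end{proof}

\section{Families over the Residual Field}\label{sec_residual}

The first lemma is the principle behind Bernstein's second theorem
\cite[Theorem B]{Ber}: roots are lost exactly when they can escape to infinity.
We include the standard argument because we need it for arbitrary varieties and
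in any characteristic.

\begin{lemma}\label{count}
Let $V\subseteq G\times S$ be a variety of dimension $N$ over $k$, and let $d$ be
the degree of $\pr:V\to S$. Then $\deg[V(\sigma)]\leq d$ for every $\sigma$. If
$d>0$, equality holds if and only if $V_p(\sigma)=\emptyset$ for all $p\neq0$.
\end{lemma}
\begin{proof}
If $d=0$, the map is not dominant and its fibers have no isolated points. Let
$d>0$. Let $V'$ be the normalization of $V$ and $V''$ the normalization of $S$
in $k(V)$. By Zariski's Main Theorem, the open set $U\subseteq V'$ of points
that are isolated in their fibers is an open subset of $V''$. By the projection
formula \cite[Section 4.3]{Ful}, the fiber of $V''$ over $\sigma$ has total
multiplicity $d$, and the multiplicity of an isolated point of $V(\sigma)$ is
the sum of the multiplicities of its preimages in $V'$. These preimages lie in
$U$, which gives the inequality.

If equality holds, $U$ contains the whole fiber of $V''$, so $U=V''$ over a
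neighborhood of $\sigma$. Over this neighborhood $U$ is finite, hence closed in
$V'$, hence equal to $V'$. So $V$ is proper over a neighborhood of $\sigma$.
Conversely, if $V$ is proper there, it is finite because it is affine, and
equality holds.

Finally, $V$ fails to be proper over every neighborhood of $\sigma$ exactly when
its closure in $(\mathbb P^1)^n\times S$ has a point over $\sigma$ outside
$G\times S$. Such a point is the limit of a branch of a curve in $V$. So it
exists if and only if there is $(x,s)\in V(\mathbb L)$ with $s$ a lift of
$\sigma$ and $T(x)\neq0$. By (F2) and (F3), this means that
$V_p(\sigma)\neq\emptyset$ for some $p\neq0$.
\end{proof}

In the next lemma, the family must be allowed to be reducible and to have
components that do not dominate $S$, since this happens for the residual
families of Example~\ref{ex_trans}.

\begin{lemma}\label{fan}
Let $W$ be a family over $k$. Suppose that $\dim W(\sigma)\leq e$, that
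$\cT([W(\sigma)])=\Sigma_W$ and that $E_W(\sigma)\neq\emptyset$. Then
$E_W(\sigma)$ contains the support of a nonzero effective fan cycle of dimension
$e+1$.
\end{lemma}
\begin{proof}
Let $\lambda:G\to(k^*)^e$ be a monomial map. For a component $V$ of $W$,
consider the graph
\[V^\lambda=\{(x,\lambda(x),s)\mid(x,s)\in V\}\]
as a family with parameter torus $(k^*)^e\times S$. For a general
$y\in(k^*)^e$, the associativity of proper intersections, Lemma~\ref{count} and
(\ref{degree}) give
\begin{equation}\label{ineq}
\deg_\lambda[V(\sigma)]=\deg[V^\lambda(y,\sigma)]\leq\deg_\lambda\Sigma_V .
\end{equation}
Add these inequalities, weighted by the multiplicities of the components of $W$.
By (F4) and the hypothesis, the sum is an equality. Hence (\ref{ineq}) is an
equality for all $V$ and $\lambda$.

Since $E_W(\sigma)=\bigcup_VE_V(\sigma)$, there are a component $V$ and a cone
$\rho$ of its complex with $\dim\rho>e$ and $V_\rho(\sigma)\neq\emptyset$. We
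claim that $V$ does not dominate $S$. If it does, then
$\deg_{\lambda\times\mathrm{id}}V>0$ for some coordinate projection $\lambda$,
so $\Sigma_V\neq0$ by (\ref{degree}). Let $\tau$ be a maximal cone of
$\Sigma_V$. Choose an integer vector $p$ in the relative interior of $\rho$ and
outside the span of $\tau$. Now let $\lambda$ be general among the maps with
$\lambda(p)=0$. It sends both the span of $\tau$ and the span of $\rho$ onto
$\R^e$. The first property gives $\deg_\lambda\Sigma_V>0$. By the second, and by
torus invariance, $\lambda$ maps $V_p(\sigma)$ onto $(k^*)^e$. As
$\lambda(p)=0$, the scheme $(V^\lambda)_p$ is the graph of $\lambda$ on $V_p$.
So $(V^\lambda)_p(y,\sigma)\neq\emptyset$ for every $y$, and (\ref{ineq}) is
strict by Lemma~\ref{count}. This contradiction proves the claim.

By Lemma~\ref{basic}, there is a lift $s$ of $\sigma$ over $\mathbb L$ with
$V(s)\neq\emptyset$. Because $V$ does not dominate $S$, this fiber contains a
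variety $Y$ of dimension $e+1$. Then $\cT(Y)$ lies in the closed cone
$E_V(\sigma)$, and so does its recession fan. We conclude by (F1).
\end{proof}

\section{Computation of the Exact Conditions}\label{sec_exact}

The conclusion of Lemma~\ref{fan} suggests the following notion.

\begin{definition}
A point $q$ of a closed polyhedral set $A\subseteq\R^n$ is an \emph{end} of $A$
if the star of $A$ at $q$ does not contain the support of any nonzero effective
fan cycle of dimension $e+1$. The set of ends is denoted by $\partial A$.
\end{definition}

For $e=0$, a point of a graph is an end when all the edges leaving it point into
one open half-space. We now bound the defect set of a lift, from both sides, by
sets that depend only on its principal coefficients.

\begin{theorem}\label{local}
Let $Z$ be a family over $\K$. For every $\sigma$ and every lift $s$ of $\sigma$,
\[\partial E_Z(\sigma)\subseteq D(s)\subseteq E_Z(\sigma).\]
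\end{theorem}
\begin{proof}
Write $E=E_Z(\sigma)$. We start with the second inclusion. By
Lemma~\ref{basic}, the components of $Z(s)$ of dimension greater than $e$ project
into $E$. Outside $E$, both $\cT([Z(s)])$ and $\Sigma_Z$ are supported on the
$e$-dimensional cells of $\mathcal C$. Let $\tau\not\subseteq E$ be such a cell
and let $q\in\Gamma^n$ be a general point of it. We compare the two weights at
$q$.

After a monomial change of coordinates in $G$, we have $Z_q=(k^*)^e\times W$,
where $W\subseteq(k^*)^{n-e}\times S$ is empty or of pure dimension $N$. By
(\ref{degree}), the weight of $\Sigma_Z$ at $q$ is the degree of $W\to S$. Since
$q\notin E$, the fiber $W(\sigma)$ is finite, and by (F5) the weight of
$\cT([Z(s)])$ at $q$ is $\deg[W(\sigma)]$. For $p\neq0$ in $\R^{n-e}$, the point
$q+\epsilon(0,p)$ is interior to a cell that strictly contains $\tau$. That cell
is not contained in $E$, so $W_p(\sigma)=\emptyset$. Lemma~\ref{count}, applied
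to each component of $W$, shows that the two weights agree.

For the first inclusion, note that $D(s)$ is closed and that $\partial E$ is a
union of relative interiors of $\Gamma$-rational cells. So it is enough to show
that a point $q\in E\cap\Gamma^n$ outside $D(s)$ is not an end. The star of $E$
at $q$ is the nonempty cone $E_{Z_q}(\sigma)$. If $\dim Z_q(\sigma)>e$, this cone
contains $\cT(Y)$ for a subvariety $Y\subseteq Z_q(\sigma)$ of dimension $e+1$,
and we are done. Otherwise, (F5) gives $[Z_q(\sigma)]=[Z(s)]_q$. Hence
$\cT([Z_q(\sigma)])$ is the star of $\cT([Z(s)])$ at $q$. As $q\notin D(s)$, this
star is $\Sigma_{Z_q}$, and Lemma~\ref{fan} applies to $Z_q$.
\end{proof}

To obtain an equation, we eliminate variables along a general monomial map. The
use of such projections goes back to \cite{BG}, and the use of the vertex
coefficients of the resulting polynomial comes from
\cite[Proposition 16]{Tab}. Suppose that $Z$ is a variety and $\Sigma_Z\neq0$.
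Fix a monomial map $\mu:G\to(\K^*)^{e+1}$ whose linear map has maximal rank along
every cell of $\mathcal C$. Some $e$ coordinates of $\mu$ form a map $\lambda$
with $\deg_\lambda\Sigma_Z>0$. So, by (\ref{degree}), the closure $Z'$ of
$(\mu\times\mathrm{id})(Z)$ is an irreducible hypersurface. Let
\[\Phi(y,s)=\sum_a\Phi_a(s)\,y^a\]
be its equation, and put
$\phi(p)=\max_a\{T(\Phi_a)(0)+\langle a,p\rangle\}$. Call $a$ a vertex if its
term is the only maximal one at some $p\in\R^{e+1}$. We define the nonzero
Laurent polynomial
\[R=\prod_{a\text{ vertex}}(\Phi_a)_0\ \in\ k[s_1^{\pm1},\dots,s_N^{\pm1}].\]

\begin{theorem}\label{exact}
Let $Z$ be a family over $\K$ and $\sigma\in(k^*)^N$. The following are
equivalent.
\begin{itemize}
\item[(a)] Every lift of $\sigma$ is stable.
\item[(b)] For every lift $s$ of $\sigma$, the set $T(Z(s))$ lies in the support
of $\Sigma_Z$.
\item[(c)] $\dim Z_q(\sigma)\leq e$ for all $q$; that is,
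$E_Z(\sigma)=\emptyset$.
\end{itemize}
They hold on a dense open subset of $(k^*)^N$. If $Z$ is a variety and
$\Sigma_Z\neq0$, they are also equivalent to
\begin{itemize}
\item[(d)] $R(\sigma)\neq0$.
\end{itemize}
\end{theorem}
\begin{proof}
Theorem~\ref{local} gives (c)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is clear.
If (b) holds, then $P_Z(\sigma)\cap\Gamma^n$ lies in a polyhedral set of
dimension at most $e$ by Lemma~\ref{basic}, which gives (c). The set where (c)
fails is
\begin{equation}\label{bad}
B=\bigcup_{\dim\rho>e}\pr(Z_\rho),
\end{equation}
and $\dim\pr(Z_\rho)\leq N+e-\dim\rho<N$ by torus invariance.

Now let $Z$ be a variety with $\Sigma_Z\neq0$, and suppose that
$R(\sigma)\neq0$. The polynomial $\Phi(\mu(x),s)$ vanishes on $Z$. If
$\mu(q)\notin\cT(\phi)$, its residual polynomial at $(q,0)$ is
$(\Phi_a)_0(s)\mu(x)^a$ for a vertex $a$, and so $Z_q(\sigma)=\emptyset$. Thus
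$\mu(P_Z(\sigma))\subseteq\cT(\phi)$. But $\mu$ maps every cell of dimension
greater than $e$ onto a set of dimension $e+1$. Hence (c) holds.

Conversely, suppose that $(\Phi_a)_0(\sigma)=0$ for a vertex $a$. Let
$p\in\Gamma^{e+1}$ belong to the open set where only the term of $a$ is maximal.
Then $Z'_p(\sigma)\neq\emptyset$. By (F3), the points $(y,s)\in Z'$ such that
$T(y)=p$ and $s$ is a lift of $\sigma$ are Zariski dense in $Z'$. The image of
$Z$ contains a dense open subset of $Z'$, so it contains one of these points.
Therefore $p\in\mu(P_Z(\sigma))$. It follows that $P_Z(\sigma)$ has dimension
greater than $e$, and (c) fails.
\end{proof}

In particular, the zero set of $R$ does not depend on $\mu$, and it is contained
in the zero set of any other polynomial whose nonvanishing guarantees stability.
For polynomial systems it can be described without computing $\Phi$. Over a cell
$\rho$ of dimension $e+1=n-r+1$, the residual system consists, up to monomial
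factors, of $r$ polynomials in $r-1$ variables. Let $R_\rho$ be their sparse
resultant over $k$: the irreducible equation of the closure of the set of
solvable systems if this is a hypersurface, and $1$ otherwise.

\begin{corollary}\label{product}
Let $f_1,\dots,f_r$ be tropical polynomials with nonempty stable intersection.
All the lifts with principal coefficients $\sigma$ are stable if and only if
\[\prod_{\dim\rho=n-r+1}R_\rho(\sigma)\neq0 .\]
\end{corollary}
\begin{proof}
A cell $\rho$ in (\ref{bad}) contains no line, so it has a face $\rho'$ of
dimension $e+1$, and $Z_\rho=(Z_{\rho'})_p$ for some $p$. A polynomial over $k$
in the variables $s$ alone is its own residual polynomial at $(p,0)$. Hence
$\pr(Z_\rho)\subseteq\overline{\pr(Z_{\rho'})}$. By Theorem~\ref{exact}, the set
$B$ is closed, so it is the union of the sets $\overline{\pr(Z_{\rho'})}$ with
$\dim\rho'=e+1$. Each of them is irreducible or empty. Since $B$ is empty or of
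pure codimension one, those of higher codimension can be omitted.
\end{proof}

This is in the spirit of the product formulas for initial forms of sparse
resultants \cite{Stu,DJS}. For two plane curves, the factors are the univariate
resultants along overlapping edges. They already appear in
\cite[Lemma 15]{Tab}, where they are shown to imply (b).

\begin{example}
Let $f=g=\max\{0,\,1+q_1,\,1+q_2,\,1+q_1+q_2,\,2q_1,\,2q_2\}$ be the conics of
\cite[Example 19]{Tab}, with principal coefficients $\alpha_a$ and $\beta_a$. The
dual subdivision has four unimodular triangles and nine edges. The exact
condition is
\[\prod_{[a,b]\text{ edge}}(\alpha_a\beta_b-\alpha_b\beta_a)\neq0,\]
a product of nine binomials. It says that $a\mapsto\alpha_a/\beta_a$ is a proper
coloring of the vertices of the subdivision.
\end{example}

For an individual lift we obtain the following converse.

\begin{corollary}\label{single}
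If $E_Z(\sigma)$ has an end, then no lift of $\sigma$ is stable. This is the
case if $E_Z(\sigma)$ is nonempty and its closed convex hull contains no line.
In particular, in Examples~\ref{ex_poly} and~\ref{ex_trans}, suppose that the
set-theoretic intersection of the tropical varieties has dimension at most $e$
outside a bounded set. Then a lift $s$ is stable if and only if $\sigma=Pc(s)$
satisfies (c).
\end{corollary}
\begin{proof}
The first assertion follows from Theorem~\ref{local}. If the closed convex hull
contains no line, it has a vertex $q\in E_Z(\sigma)$. The star at $q$ lies in a
pointed convex cone. By the balancing condition, such a cone contains no nonzero
effective fan cycle of positive dimension, so $q$ is an end. Under the last
hypothesis, $E_Z(\sigma)$ is bounded for every $\sigma$.
\end{proof}

\section{Exceptional Lifts of Plane Curves}\label{sec_plane}

Some hypothesis is needed in Corollary~\ref{single}. If $\wt f$, $\wt h$ are
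generic lifts of the same tropical line, the pair $(\wt f,\wt f+t\wt h)$ is
stable, although its excess set is the whole tropical line. We show that, for
plane curves, the presence of ends is the only obstruction. Perturbing an
equation by a small multiple of another, in order to prescribe an intersection,
is a device also used in \cite{LS}.

For two Laurent polynomials in two variables, let $E(\wt f,\wt g)$ be the excess
set. By Lemma~\ref{basic}, it is the closure of the set of points $q$ where
$\wt f_q$ and $\wt g_q$ are not coprime.

\begin{proposition}\label{sharp}
Let $A\subseteq\R^2$ be a finite union of segments and rays with rational slopes
and endpoints. There is a stable pair with
$\emptyset\neq E(\wt f,\wt g)\subseteq A$ if and only if $A$ contains a nonempty
closed polyhedral subset without ends.
\end{proposition}
\begin{proof}
The condition is necessary by Corollary~\ref{single}. For the converse, regard
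$A$ as a graph with rational vertices. A subset without ends is a union of
edges, so we may assume that $A$ itself has no ends. For coprime $\wt f$,
$\wt g$, let $\delta(\wt f,\wt g)$ be the tropicalization of their intersection
cycle minus $\cT(f)\cdot\cT(g)$.

We first attach a pair to each vertex $w$. Since $w$ is not an end, some of the
edges at $w$ have primitive directions $u_1,\dots,u_l$ with $\sum m_iu_i=0$, for
positive integers $m_i$. If the $i$-th edge is bounded, let $w_i=w+\ell_iu_i$ be
its other vertex; otherwise put $\ell_i=\infty$. Choose an integer $c>0$ such
that all the numbers $d_i=c/\ell_i\geq0$ are integers. We claim that there is a
coprime pair $(\wt a,\wt b)$ whose excess set is the union of these $l$ edges,
and with
\[\delta(\wt a,\wt b)=\delta_w:=\sum_{\ell_i<\infty}m_id_i\,([w]-[w_i]).\]

By a translation, assume that $w=0$. Let $\wt a$ have coefficients of valuation
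zero and let $\cT(a)$ be the fan with rays $u_i$ and weights $m_i$. Choose
$y_i\in\Z^2$ with $\langle y_i,u_i\rangle=a(u_i)+d_i$. Choose $z_i\in\Z^2$ close
to $Cu_i/|u_i|$, with $C$ large, and put
\[\wt p=\sum_ix^{z_i},\qquad\wt h=\sum_ix^{z_i+y_i},\qquad
\wt b=\wt a\,\wt p+\eta t^c\,\wt h .\]
Here $\eta$ has valuation zero and general residue, so $b=\max\{a+p,h-c\}$. In
the direction $u_i$, only the $i$-th terms of $p$ and $h$ are maximal. Hence, at
$q=\xi u_i$ with $\xi>0$, we have $(h-c)-(a+p)=\xi d_i-c$. So
$\wt b_q=\wt a_q\wt p_q$ for $\xi<\ell_i$, and $\wt b_q$ is a monomial for
$\xi>\ell_i$. This gives the excess set.

The pairs $(\wt a,\wt b)$ and $(\wt a,\wt h)$ generate the same ideal. The
second one is stable by Theorem~\ref{exact}, because $\cT(a)$ and $\cT(h)$ meet
only at the origin. Therefore
$\delta(\wt a,\wt b)=\cT(a)\cdot\cT(h)-\cT(a)\cdot\cT(b)$. This is the divisor of
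the function $h-c-b$ on $\cT(a)$, whose weight at a point is the weighted sum of
the outgoing slopes \cite{AR}. On the $i$-th ray the function is
$\min\{0,\xi d_i-c\}$, so the divisor is $\delta_w$. The claim is proved.

There are integers $\pi_w\geq0$, not all zero, with $\sum_w\pi_w\delta_w=0$.
Otherwise, by Gordan's lemma, some real function on the vertices would be
positive on every $\delta_w$, which is impossible at a vertex where the function
is smallest. Take $\pi_w$ copies of the pair attached to $w$, and translate each
copy by a point of the torus with valuation zero and general residue. Call the
resulting pairs $(\wt a^{(j)},\wt b^{(j)})$. For $j\neq j'$, the residual
polynomials of $\wt a^{(j)}$ and $\wt b^{(j')}$ are always coprime, so these two
polynomials form a stable pair with empty excess set. Finally, let
$\wt f=\prod_j\wt a^{(j)}$ and $\wt g=\prod_j\wt b^{(j)}$. They are coprime, and
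$\delta(\wt f,\wt g)=\sum_w\pi_w\delta_w=0$ by bilinearity. Their excess set is
the union of those of the pairs $(\wt a^{(j)},\wt b^{(j)})$.
\end{proof}

\begin{example}
Let $A$ consist of the ray from $(0,0)$ through $(1,0)$, the ray from $(1,0)$
through $(0,1)$ and the ray from $(0,1)$ through $(0,0)$. Each point of $A$ is
interior to one of the rays, so $A$ has no ends. On the other hand, $A$ contains
no tropical curve: balancing at the three vertices forces the weights of the
sides of the triangle to vanish, and then all the other weights. Thus the excess
set of a stable pair can be nonempty without containing a tropical curve.
\end{example}

\section{Stable Lifts over a Valued Field}\label{sec_fields}

In this section $F$ is any field with a nontrivial valuation of rank one, value
group $\Lambda\subseteq\R$ and residual field $\kappa$. We normalize so that
$1\in\Lambda$, and $\K$ is an algebraic closure of $F$ with an extension of the
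valuation.

\begin{definition}\label{enough}
Let $2\leq r\leq n$. The field $F$ is \emph{$(n,r)$-stable} if, for all tropical
polynomials $f_1,\dots,f_r$ in $n$ variables with coefficients in $\Lambda$,
there is a stable system of Laurent polynomials $\wt f_1,\dots,\wt f_r$ over $F$
such that $T(\wt f_i)=f_i$ as functions.
\end{definition}

So it is the weighted hypersurfaces that are prescribed. The equations must be
defined over $F$, and their intersection is taken over $\K$.

Stability does not depend on the section $t^\gamma$. Hence we may assume that
$t^\gamma\in F$ for any finitely many given $\gamma\in\Lambda$. Indeed, they
generate a free group, on which there is a section with values in $F^*$, and it
extends to $\Gamma$ because the kernel of $v:\K^*\to\Gamma$ is divisible.

Let $L=\Z^n\times\Lambda$. We identify $A=(z,h)\in\R^n\times\R$ with the affine
function $h+\langle z,q\rangle$, so that a tropical polynomial with coefficients
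in $\Lambda$ is a maximum of elements of $L$. For $A=(z,h)\in L$, put
$X^A=t^{-h}x^z$. An element of $L$ is \emph{primitive} if it does not belong to
$pL$ for any prime $p$. The next lemma turns local obstructions into global
ones.

\begin{lemma}\label{truncate}
Let $F$ be $(n,r)$-stable, let $f_1,\dots,f_r$ have coefficients in $\Lambda$,
and let $\Omega\subseteq\R^n$ be finite. There are $\wt f_1,\dots,\wt f_r$ over
$F$ such that $T(\wt f_i)=f_i$ near $\Omega$ and all the residual systems have
zero sets of dimension at most $n-r$. Moreover, suppose that $f_i=\max\{A,A'\}$
near $q\in\Omega$, where $A=(z,h)$ and $A'=(z',h')$ are in $L$, $A(q)=A'(q)$ and
$A-A'$ is primitive. Then $(\wt f_i)_q$ is a binomial with exponents $z$ and
$z'$.
\end{lemma}
\begin{proof}
Put
\[f_i'(q)=\max\Big\{f_i(q),\ C\sum_{j=1}^n|q_j-i|-C'\Big\},\]
where first $C$ and then $C'$ are large integers. Then $f_i'=f_i$ near $\Omega$.
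Outside a bounded set, $\cT(f_i')$ is the union of the hyperplanes $q_j=i$, and
these $r$ unions meet in dimension $n-r$. Take a stable lift of the $f_i'$ over
$F$. It satisfies (c) by Corollary~\ref{single}.

A term of $T(\wt f_i)$ that is maximal at $q$ is a convex combination of $A$ and
$A'$, and both $A$ and $A'$ must occur. As $A-A'$ is primitive, there are no
other points of $L$ on this segment.
\end{proof}

We say that a finite graph $H$ is \emph{drawn} by points
$A_j=(z_j,h_j)\in\R^n\times\R$, one for each vertex, if the $z_j$ are distinct
and, for each edge $jj'$, there is a point of $\R^n$ at which $\max_iA_i$ is
attained exactly by $A_j$ and $A_{j'}$.

\begin{lemma}\label{color}
Let $H$ be drawn by points of $\R^n\times\R$, and suppose that it has a proper
coloring with values in $L/pL$ for every prime $p$. If $F$ is $(n,2)$-stable,
then $H$ has a proper coloring with values in $\kappa^*$.
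\end{lemma}
\begin{proof}
We may discard the isolated vertices, and we number the others $1,\dots,c$. We
first move the $A_j$ into $L$ so that $A_j-A_{j'}$ is primitive for every edge.
The property of drawing $H$ is open, and it is preserved when any one of the
$n+1$ coordinates is multiplied by a positive number. So we may assume that the
first coordinates are distinct. Also, after a large dilation of one coordinate,
we may round its values to prescribed cosets of any nonzero subgroup of $\R$.

Let $Q$ be the product of the primes less than $c$. By the Chinese Remainder
Theorem, there are classes in $L/QL$ that give a proper coloring modulo each
prime factor of $Q$. Round the first coordinates to distinct integers compatible
with these classes. Let $Q'$ be the product of the primes $p\geq c$ that divide
the difference of two of these integers. Round the second coordinates compatibly
with the classes, and so that the one of $A_j$ is congruent to $j$ modulo $Q'$.
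Round the remaining coordinates compatibly with the classes. Now, for each edge
and each prime $p$, we have $A_j-A_{j'}\notin pL$. This follows from the classes
if $p<c$, from the second coordinate if $p$ divides $Q'$, and from the first
coordinate otherwise.

Apply Lemma~\ref{truncate} to $f_1=f_2=\max_jA_j$, with one point of $\Omega$ for
each edge. The coefficients of $x^{z_j}$ in $\wt f_1$ and $\wt f_2$ both have
valuation $-h_j$. Color $j$ with the residue of their quotient. If the two
vertices of an edge had the same color, the two residual binomials would be
proportional, and their zero set would have dimension $n-1$.
\end{proof}

For three hypersurfaces the obstruction comes from Ramsey theory. A
combinatorial line in $\{0,\dots,m\}^d$ is a set of words
$\omega^i=\omega^0+i\mathbf 1_J$, $0\leq i\leq m$, where $J$ is a nonempty set of
positions and $\omega^0$ vanishes on $J$. The Hales--Jewett Theorem \cite{HJ}
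states that, for given $m$ and $M$ and for $d$ large enough, every coloring of
the words with $M$ colors has a monochromatic line.

\begin{lemma}\label{ramsey}
If $\kappa$ is finite and $r\geq3$, then $F$ is not $(n,r)$-stable.
\end{lemma}
\begin{proof}
Let $M=\#\kappa^*$, and take $d$ as above for $m=M^2$. Given positive integers
$a_1,\dots,a_d$ and $b_1,\dots,b_d$, attach to each word $\omega$ the function
\[\ell_\omega(q)=q_2+a(\omega)q_1+b(\omega),\qquad
a(\omega)=\sum_j\omega_ja_j,\quad b(\omega)=\sum_j\omega_jb_j .\]
The functions of the words of a line $\mathcal L=\{\omega^i\}$ vanish at a common
point $P_{\mathcal L}\in\Q^2$, namely
\[q_1=-b(\mathbf 1_J)/a(\mathbf 1_J),\qquad q_2=-a(\omega^0)q_1-b(\omega^0).\]
As rational functions of the $a_j$ and $b_j$, the first coordinate determines
$J$, and then the second determines $\omega^0$. So we can choose these integers
in such a way that the points $P_{\mathcal L}$ are distinct. Choose also distinct
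integers $\nu_\omega$, write $\bar q=(q_1,q_2)$, and put
\begin{align*}
f_1&=\max_\omega\big\{C(2\nu_\omega q_3-\nu_\omega^2)+\max\{0,\ell_\omega\}\big\},\\
f_2&=\max_{\mathcal L}\big\{C(2\langle P_{\mathcal L},\bar q\rangle-|P_{\mathcal L}|^2)
+\max\{0,\ell_{\omega^0}\}\big\},\\
f_3&=\max_{\mathcal L}\big\{C(2\langle P_{\mathcal L},\bar q\rangle-|P_{\mathcal L}|^2)
+\max\{0,\ell_{\omega^M}\}\big\},
\end{align*}
and $f_i=\max\{0,q_i\}$ for $4\leq i\leq r$. Here $\omega^0$ and $\omega^M$ are
the words of $\mathcal L$ with those indices, and $C$ is a large integer that
clears the denominators. Let $\Omega$ consist of the points
$(P_{\mathcal L},\nu_\omega,0,\dots,0)$ with $\omega\in\mathcal L$. Completing
the squares shows that, near such a point, the outer maximum is attained only by
$\omega$ in $f_1$, and only by $\mathcal L$ in $f_2$ and $f_3$.

Suppose that $F$ is $(n,r)$-stable, and take $t\in F$ and the lifts of
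Lemma~\ref{truncate}. Up to scalar and monomial factors, the first three
residual polynomials at the point of $(\mathcal L,\omega)$ are
\begin{equation}\label{binomials}
x_2x_1^{a(\omega)}-c_\omega,\qquad x_2x_1^{a(\omega^0)}-c'_{\mathcal L},\qquad
x_2x_1^{a(\omega^M)}-c''_{\mathcal L},
\end{equation}
with constants in $\kappa^*$. The constant $c_\omega$ is determined by two
coefficients of $\wt f_1$ that depend only on $\omega$. Let $\mathcal L$ be a
line on which $c_\omega$ takes a single value $c$.

There is $\zeta\in k^*$ with $\zeta^M=c''_{\mathcal L}/c'_{\mathcal L}$ whose
powers include all of $\kappa^*$. To see this, identify the $M^2$-th roots of
unity in $k$ with $\Z/M^2\Z$, so that $\kappa^*$ is generated by $M$, and let
$c''_{\mathcal L}/c'_{\mathcal L}$ correspond to $Mu$. Put $g=\gcd(u,M)$ and
choose $j$ such that $u/g+jM/g$ is prime to $M$. Then $\zeta=u+jM$ generates the
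same subgroup as $g$, and this subgroup contains $M$.

Hence $\zeta^i=c/c'_{\mathcal L}$ for some $0\leq i<M^2$. Take $x_1$ with
$x_1^{a(\mathbf 1_J)}=\zeta$, and $x_2=c'_{\mathcal L}x_1^{-a(\omega^0)}$. This
solves (\ref{binomials}) for $\omega=\omega^i$. The other residual equations fix
$x_4,\dots,x_r$, while $x_3$ and $x_{r+1},\dots,x_n$ remain free. So the zero set
has dimension at least $n-r+1$, a contradiction.
\end{proof}

We can now give the classification. Let
\[\chi(n,\Lambda)=\min_{p\text{ prime}}\#(L/pL)
=\min_{p\text{ prime}}p^n\,[\Lambda:p\Lambda],\]
which may be infinite. For a discrete valuation, $\chi(n,\Lambda)=2^{n+1}$.

\begin{theorem}\label{fields}
Let $2\leq r\leq n$. If $\kappa$ is infinite, then $F$ is $(n,r)$-stable. If
$\kappa$ is finite, then $F$ is $(n,r)$-stable if and only if one of the
following holds:
\begin{itemize}
\item $r=2$, $n=2$ and $\#\kappa\geq5$;
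\item $r=2$, $n\geq3$ and $\#\kappa>\chi(n,\Lambda)$.
\end{itemize}
\end{theorem}
\begin{proof}
If $\kappa$ is infinite, the dense open set of Theorem~\ref{exact} contains a
point of $(\kappa^*)^N$, and any lift of it to $F$ is stable. From now on
$\kappa$ is finite.

We first prove that the conditions are necessary. By Lemma~\ref{ramsey}, $r=2$.
For $n=2$, the complete graph $K_4$ is drawn by the functions $1$, $q_1$, $q_2$
and $-q_1-q_2$. Since $\#(L/pL)\geq4$, Lemma~\ref{color} gives
$\#\kappa^*\geq4$. For $n\geq3$, every complete graph is drawn by
$z_j=(j,j^2,j^3,0,\dots,0)$ and $h_j=-j^4$. Indeed, given $j'\neq j''$, there is
a point $q$ such that $A_j(q)=-(j-j')^2(j-j'')^2$ up to a constant independent of
$j$. If $\#\kappa\leq\chi(n,\Lambda)$, Lemma~\ref{color} would color the complete
graph on $\#\kappa$ vertices with $\#\kappa-1$ colors, which is impossible.

Now suppose that one of the two conditions holds, and let $f$, $g$ be tropical
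polynomials with coefficients in $\Lambda$. Consider the vertices and edges of
the upper convex hulls of their terms in $\R^n\times\R$. The points of $L$ on an
edge are $A,A+w,\dots,A+lw$, where $w=(z,h)$ generates the cyclic group
$L\cap\R w$. Call the edge short if $l=1$.

There is a map $A\mapsto\beta_A\in\kappa^*$ on the vertices for $g$ that takes
different values at the two vertices of each short edge. For $n=2$, the vertices
and edges form a planar graph, and this follows from the Four Color Theorem
\cite{AH}. For $n\geq3$, choose a prime $p$ with $\#(L/pL)\leq\#\kappa^*$ and
color each vertex by its class modulo $pL$.

We define $\wt f$ and $\wt g$ as combinations of the monomials $X^A$. In $\wt f$,
the vertices have coefficient $1$, and the point $A+jw$ of an edge has
coefficient $\binom lj$. In $\wt g$, a vertex $A$ has as coefficient an element
of $F$ of valuation zero and residue $\beta_A$. On each edge that is not short,
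we give to $A+w$ a coefficient $\epsilon\in\{0,1\}$ in $\wt g$ such that
\begin{equation}\label{nonzero}
\beta_A-\epsilon+(-1)^l\beta_{A+lw}\neq0\quad\text{in }\kappa .
\end{equation}
On a short edge, (\ref{nonzero}) holds with $\epsilon=0$. All other coefficients
are zero. Then $T(\wt f)=f$ and $T(\wt g)=g$ as functions.

Suppose that the excess set is not empty. It has dimension $n-1$, so there is a
point $q$, interior to maximal cells of $\cT(f)$ and $\cT(g)$ with the same
affine span, at which $\wt f_q$ and $\wt g_q$ have a common zero. This span is
the zero set of the affine function $w$ of each of the two dual edges. So the
two generators $w$ are proportional, and hence equal up to sign. Up to monomial
factors, we obtain
\[\wt f_q=(1+x^z)^{l'},\qquad\wt g_q=\beta_A+\epsilon x^z+\beta_{A+lw}x^{lz}.\]
These have no common zero, by (\ref{nonzero}). So the excess set is empty, and
the pair is stable by Theorem~\ref{exact}.
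\end{proof}

\begin{example}
Any two tropical plane curves defined by polynomials with integer coefficients
have a stable lift over $\Q_p$ if $p\geq5$, and this fails for $p=2$ and $p=3$.
For two surfaces in three-space, the corresponding statement holds exactly when
$p\geq17$. For three surfaces it fails for every $p$.
\end{example}

\section{Some Remarks}\label{sec_remarks}

The Four Color Theorem cannot be avoided in the proof of Theorem~\ref{fields}.

\begin{corollary}
The statement that $\Q_5$ is $(2,2)$-stable implies that every planar graph can
be colored with four colors.
\end{corollary}
\begin{proof}
It is enough to treat a maximal planar graph $H$ with at least four vertices. By
Steinitz's Theorem \cite[Chapter 4]{Zie}, it is the graph of a three-dimensional
polytope. After a projective transformation, all the facets but one are upper
facets, and then the vertices draw $H$. Here $\#(L/pL)=p^3\geq8$, and Euler's
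formula shows that six colors suffice for $H$. So Lemma~\ref{color} gives a
proper coloring with values in $\mathbb F_5^*$.
\end{proof}

In Definition~\ref{enough} we prescribe the hypersurfaces and leave the supports
free. If the supports and the valuations of all the coefficients are prescribed,
as in Example~\ref{ex_poly}, an infinite residual field still suffices, by the
same proof. But then no finite one does, even for plane curves.

\begin{proposition}
If $\kappa$ is finite, there are two tropical polynomials in two variables, with
integer coefficients, that have no stable lift over $F$ with the same supports
and the same tropical coefficients.
\end{proposition}
\begin{proof}
Let $M=\#\kappa^*$. Assign different large primes $p$ to the points
$(\alpha,\beta)\in(\kappa^*)^3\times(\kappa^*)^3$. By the Hasse--Weil bound, the
smooth curves
\[\alpha_0+\alpha_1U^M+\alpha_2V^M=0,\qquad\beta_0+\beta_1U^M+\beta_2V^M=0\]
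have points with $UV\neq0$ over the extension of $\kappa$ of degree $p$. The
nonzero $M$-th powers in this field form a cyclic group of order
$((M+1)^p-1)/M$; let $\zeta_p$ be a generator. These orders are pairwise coprime.
By the Chinese Remainder Theorem, there are integers $0<a_1<a_2$ and
$0<b_1<b_2$ such that, for every $(\alpha,\beta)$, the corresponding $\zeta_p$ is
a common root of
\[\alpha_0+\alpha_1x_1^{a_1}+\alpha_2x_1^{a_2}\quad\text{and}\quad
\beta_0+\beta_1x_1^{b_1}+\beta_2x_1^{b_2}.\]
Take $f_1=\max\{0,a_1q_1,a_2q_1\}$ and $f_2=\max\{0,b_1q_1,b_2q_1\}$, and add to
them the terms used in the proof of Lemma~\ref{truncate}, with $\Omega=\{0\}$.
For every lift over $F$, the residual polynomials at the origin are two such
trinomials. So the excess set is nonempty and bounded, and
Corollary~\ref{single} applies.
\end{proof}

\begin{remark}
Theorem~\ref{local} shows, in every dimension, that the excess set of a stable
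lift has no ends. We have proved the converse, Proposition~\ref{sharp}, only for
plane curves. We do not know whether there are further restrictions on the
excess sets of stable lifts when the intersection has positive dimension.
\end{remark}

\end{document}
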